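\documentclass[prd,onecolumn,notitlepage,eqsecnum,nofootinbib,floatfix]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}
\newcommand{\B}{{\cal B}}
\newcommand{\HH}{{\cal H}}
\newcommand{\UU}{{\cal U}}
\newcommand{\m}{{\sf m}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\sW}{{\sf W}}
\newcommand{\sZ}{{\sf Z}}
\allowdisplaybreaks
\begin{document}
\title{Unbounded response to a stationary tidal field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a slowly rotating, barotropic body in general relativity
generically fails to settle down in a stationary gravitomagnetic tidal
field. The calculation is linear in the field and of leading order in
the angular velocity $\Omega$, but it retains all orders in
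$\Omega t$. When the moment of inertia satisfies $I<R^3/4$, as it does
for neutron stars, a Baire-generic density profile admits no
stationary response of finite energy to the $\m=\pm1$ part of the
field. For every initial state the time-averaged energy of the induced
currents then diverges, it outgrows every power $t^\beta$ with
$\beta<1$ along a sequence of times, and the exterior metric is time
dependent. The threshold is sharp: when $I>R^3/4$ the same response is
generically bounded.
\end{abstract}
\maketitle

\section{Introduction and summary}
\label{sec:intro}

The gravitational waves from a neutron-star inspiral record the
response of each star to the tidal field of its companion
\cite{FH}. When the star rotates, the gravitomagnetic part of this
field couples to its inertial modes \cite{LF,LAF}, and the resulting
resonances affect the phasing of the waves \cite{FR,P1}. This coupling
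has been studied in post-Newtonian theory \cite{P1,PB,P2} and by means
of a relativistic effective action \cite{GSH}. The simplest question
one can ask about it concerns a tidal field that does not depend on
time: can the body respond in a stationary way?

Landry and Poisson \cite{LP} worked in general relativity to first
order in the angular velocity $\Omega$, and found currents that grow
in proportion to $\Omega t$ behind a stationary exterior metric. They
could not follow the growth any further, and they expected it to be
bounded. The effect was reproduced in post-Newtonian theory \cite{PD}
and computed for polytropes \cite{L}. Poisson later withdrew the
prediction \cite{P2}. He showed that the expansion in powers of
$\Omega$ misses the inertial modes, and concluded that no ground
remains to expect a dynamical response. His post-Newtonian solutions
are well reproduced by four modes \cite{P1}, none of which resonates
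with a stationary field. As far as we know, the existence of a
stationary response in general relativity has not been decided.

Our main result decides it for generic bodies. Let $M$, $R$, and $I$
be the mass, radius, and moment of inertia, with $G=c=1$. We find that
{\it a generic barotropic body with $I<R^3/4$ has no stationary
response of finite energy to a stationary gravitomagnetic tidal
field}. We also find that {\it the energy of its response is
unbounded, and its exterior metric is time dependent, whatever the
initial state}. Along a sequence of times the energy outgrows every
power $t^\beta$ with $\beta<1$. Finally, {\it the part of the response
that is responsible for this behavior is generically bounded when
$I>R^3/4$}. The precise statement is given in
Sec.~\ref{subsec:statement}. Any body with $I\leq MR^2/2$ lies on the
unbounded side of the threshold, by Buchdahl's inequality \cite{Bu}.

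The dynamical response of Ref.~\cite{LP} is thereby recovered in a
stronger form. It holds to all orders in $\Omega t$, and it cannot be
removed by switching the field on slowly, because the earlier history
of the field merely selects an initial state. The two accompanying
expectations, a bounded response and a stationary exterior, both fail
for generic bodies.

The tidal environment is described by a constant symmetric-tracefree
tensor $\B_{ab}$, and the body rotates about the third axis. The effect
comes from the components $\B_{13}$ and $\B_{23}$, which have azimuthal
number $\m=\pm1$; they are the only ones present when the companion
orbits in the equatorial plane. The other components evolve
independently and can only add to the energy, so we leave them aside.

The word generic is meant in the sense of Baire category. The bodies
with an unbounded response contain a countable intersection of open
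dense sets of density profiles, so that any polytrope, for example,
can be turned into one of them by an arbitrarily small and smooth
change in its equation of state. We do not determine the fate of an
individual equation of state, we make no claim of full measure, and we
do not estimate when the growth sets in. The four-mode approximation
may well remain accurate during an inspiral. Our statements concern
the linearized, inviscid equations in the limit $\Omega\to0$ at fixed
$\Omega t$.

The origin of the result can be described in heuristic terms. In the
corotating frame the $\m=1$ field oscillates with frequency
$\Omega$. Short inertial waves have frequencies up to
$2\Omega(1-2I/R^3)$, so the field lies within their band precisely
when $I<R^3/4$. A suitable addition of mass strengthens the dragging
of inertial frames and lowers the frequencies of all short waves at
once. These waves are swept through resonance, and the stationary
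solution is spoiled by small denominators, unless their overlaps with
the tidal field all vanish. The main difficulty is to exclude this
possibility, which is realized by a homogeneous Newtonian body
\cite{PB}. We show that a stationary solution that survived every
small change of the density profile would be analytic in the
angles. Its radial velocity would vanish to infinite order at the
latitude where the waves graze the spheres of constant density, and
therefore at all latitudes. The field equations do not allow this.

Several ingredients come from earlier work. The equations we study are
a time-dependent version of those of Lockitch, Andersson, and Friedman
\cite{LAF}. The role of the critical latitude at a solid core or
density jump is familiar in Newtonian theory \cite{RGV,GL,Og}; for
smooth bodies without a core, Goodman and Lackner \cite{GL} conjectured
that Newtonian tides excite no short waves. Linear growth of the energy
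has been proved for model wave equations that possess a ray attractor,
provided that a certain amplitude does not vanish \cite{CS,DZ}, and
boundedness has been proved in other cases \cite{CL}. We make no
assumption about rays, and we do not assume that any amplitude is
nonzero. Our estimates adapt methods of Mourre \cite{Mo}, Kato
\cite{Ka}, and Combes and Thomas \cite{CT}, and the use of Baire
category in spectral theory follows Simon \cite{Si}.

We begin in Sec.~\ref{sec:spacetime} with the background spacetime and
the family of bodies. In Sec.~\ref{sec:fluid} we obtain the evolution
equation and state the result. In Sec.~\ref{sec:detune} we construct
the deformation that lowers the wave frequencies, and in
Sec.~\ref{sec:slow} we use it to show that slow growth on an open set
of bodies implies a regular family of stationary solutions. In
Sec.~\ref{sec:FE} we show that the field equations admit no such
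family. Bodies with $I>R^3/4$ are treated in Sec.~\ref{sec:compact}.

\section{Spacetime of a slowly rotating body}
\label{sec:spacetime}

\subsection{Background}

We write the metric of the nonrotating body in isotropic coordinates,
\begin{equation}
ds^2=-e^{2\psi}\,dt^2+e^{2\sigma}
\bigl(dx^2+x^2d\theta^2+x^2\sin^2\theta\,d\phi^2\bigr),
\end{equation}
and choose the unit of length so that the surface is at $x=1$. The
areal radius is $r=xe^\sigma$. Vector operations and vector components
refer to the flat metric within the brackets. A prime indicates $d/dx$,
and an overdot indicates $d/dy$, with $y:=x^2$. With $\mu$ the energy
density and $p$ the pressure, we introduce
\begin{equation}
\Phi:=e^{\sigma/2},\qquad \mu^*:=\mu\Phi^5,\qquad
b:=\sigma+\psi,\qquad g:=\sigma-3\psi,\qquad
D:=(\mu+p)e^{3\psi+\sigma}.
\end{equation}
The Einstein equations are
\begin{subequations}
\label{einstein}
\begin{align}
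\nabla^2\Phi&=-2\pi\mu^*, \label{hamilton}\\
\ddot b&=\dot b^2-2\dot\psi^2, \label{isotropy}\\
b'^2-\psi'^2+2b'/x&=8\pi p\,e^{2\sigma},\\
\psi''+(2/x+b')\psi'&=4\pi(\mu+3p)e^{2\sigma},
\end{align}
\end{subequations}
and hydrostatic equilibrium gives
\begin{equation}
p\,e^\psi=\int_x^1\mu\,e^\psi\psi'\,dx.
\label{hydro}
\end{equation}
Outside the body $\Phi=1+k/x$ and $e^b=1-k^2/x^2$, where $k:=M/2$. We
let $N:=e^{\psi(1)}=(1-k)/(1+k)$, so that $N^2=1-2M/R$.

A slow, rigid rotation adds
$g_{t\phi}=-\Omega(1-\omega)r^2\sin^2\theta$ to the metric, where
\cite{Ha}
\begin{equation}
\omega''+(4/x+3\sigma'-\psi')\,\omega'=16\pi e^gD\,\omega,
\label{hartle}
\end{equation}
and $\omega=1-2I/r^3$ outside. The vorticity of the fluid is
proportional to
\begin{equation}
\bm\varpi:=a\,\bm e_r-c\,\bm e_\theta,\qquad
a:=2\omega\cos\theta,\qquad c:=\zeta\sin\theta,\qquad
\zeta:=x\omega'+2\omega(1+x\sigma'-x\psi').
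\label{varpi}
\end{equation}
By Eqs.~(\ref{einstein}) and (\ref{hartle}), the function
$F:=xe^b\zeta$ satisfies
\begin{equation}
F'=2e^b\omega,\qquad (x^2e^gF')'=2e^gF.
\label{twist}
\end{equation}
Its normalization is fixed by the exterior solution, which gives
\begin{equation}
\zeta+\omega/N=3N\qquad\text{at $x=1$}.
\label{surface}
\end{equation}
Equation (\ref{hartle}) shows that $\omega$ is positive and
increasing, and Eqs.~(\ref{einstein}) imply
$[x^3(e^b)']'=16\pi x^3p\,e^{2\sigma+b}$, so that $b'\geq0$. Hence $F'$
is increasing, and
\begin{equation}
0<\zeta\leq2\omega,\qquad
|\bm\varpi|\leq2\omega_R,\qquad \omega_R:=1-2I/R^3.
\label{band}
\end{equation}
The condition $I<R^3/4$ is equivalent to $\omega_R>1/2$.

\subsection{Family of bodies}
\label{subsec:family}

By a body we mean a regular solution with $\dot\psi>0$ for
$0\leq y\leq1$, for which $\mu$ is a positive and smooth function of
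$y$ when $y<1$, and $d\ln\mu/dy$ is bounded above by a negative
constant. The surface density may or may not vanish. Because $\mu$ and
$p$ both decrease outward, each body defines a barotropic equation of
state, and $M/R<4/9$ \cite{Bu}.

We fix an arbitrary reference body, labeled by $0$, and let
$\mathfrak S$ be the set of functions $\eta\in C^\infty([0,1])$ for
which
\begin{equation}
\mu^*=\mu_0^*\,e^{\eta(y)}
\end{equation}
describes a body. This is an open subset of a separable Fr\'echet
space. A residual subset of it (one that contains a countable
intersection of open dense sets) is therefore dense. Our results are
local in $\mathfrak S$, and any further open condition can be imposed
on the bodies.

The structure is obtained from $\eta$ by elementary steps. Equation
(\ref{hamilton}) gives
$\dot\Phi=-\pi x^{-3}\int_0^x\mu^*x^2\,dx$ and
$k=2\pi\int_0^1\mu^*x^2\,dx$. Equation (\ref{isotropy}), with
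$\dot\psi=\dot b-\dot\sigma$, is a Riccati equation for $\dot b$ that
is integrated inward from the surface. The pressure follows from
Eq.~(\ref{hydro}), and $p/\mu$ is continuous up to the surface because
$\mu$ is decreasing. The regular solution to Eq.~(\ref{twist})
satisfies a Volterra equation. It follows that the functions
\begin{equation}
\psi,\quad \sigma,\quad \psi',\quad \sigma',\quad \omega,\quad
x\omega',\quad \zeta,\quad p/\mu_0
\label{bgstate}
\end{equation}
and $D/D_0$ extend holomorphically to complex $\eta$ near any body,
with the uniform norm used on both sides.

We shall make repeated use of a {\it thin deformation},
\begin{equation}
\mu^*\to(1+\epsilon\chi_d)\mu^*,\qquad
\chi_d:=\chi\bigl((x-x_0)/d\bigr),
\label{thin}
\end{equation}
where $0<x_0<1$ and $\chi\geq0$ is a smooth function supported in
$(-1,1)$ with $\chi(0)=1$. It changes $\Phi$ and $\dot\Phi$ by
$O(\epsilon d)$, and the same is then true of all the functions in
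Eq.~(\ref{bgstate}). The change in $D$ is much larger:
\begin{equation}
\Delta D=\epsilon\chi_dD_1+O(\epsilon d)\,D,\qquad
D_1:=\mu\,e^{3\psi+\sigma}>0.
\label{thinD}
\end{equation}
We write $o(\epsilon)$ for a quantity whose ratio to $\epsilon$ tends to
zero as $d\to0$, with $\epsilon$ taken sufficiently small for each $d$.

\section{Perturbed fluid}
\label{sec:fluid}

\subsection{Equations on the rotational time scale}

We adopt the ordering of Ref.~\cite{LAF}. The perturbations
\begin{equation}
\delta g_{ta}=e^{2\psi}A_a,\qquad
\delta(u^a/u^t)=e^{2\psi-2\sigma}V^a
\end{equation}
are of order $\Omega^0$, and they depend on time through
$\tau:=\Omega t$. The perturbations of the pressure and of the other
metric components are of order $\Omega$. In terms of the current
$\bm j:=D\bm V$, the conservation of baryons and the $ta$ components of
the field equations read, at order $\Omega^0$,
\begin{equation}
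\nabla\cdot\bm j=0,\qquad
\nabla\times(e^{-g}\bm B)=-16\pi\bm j,\qquad
\bm B:=\nabla\times\bm A.
\label{ampere}
\end{equation}
The second equation is the linearization of the stationary field
equation given in Sec.~95 of Ref.~\cite{LL}. No current crosses the
surface at this order \cite{LAF}.

Let $h$ be the specific enthalpy, $q_a:=hu_a$, and $v^a:=u^a/u^t$. The
exact Euler equation of a barotropic fluid is
\begin{equation}
\partial_tq_a+v^b(\partial_bq_a-\partial_aq_b)=\partial_a(hu_t).
\end{equation}
In the background $h_0:=he^\psi$ is constant,
$q_\phi=h_0\Omega\,\omega\,e^{2\sigma-2\psi}x^2\sin^2\theta$, and
therefore $\nabla\times\bm q=h_0\Omega\,e^{2\sigma-2\psi}\bm\varpi$. The
perturbation is $\delta\bm q=h_0(\bm V+\bm A)$. For fields proportional
to $e^{i\m\phi}$, the terms of order $\Omega$ give
\begin{equation}
(\partial_\tau+i\m)(\bm V+\bm A)+\bm\varpi\times\bm V=-\nabla W
\label{euler}
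\end{equation}
for some scalar $W$. Equations (\ref{ampere}) and (\ref{euler}) form a
closed system. The remaining field equations govern the perturbations
of order $\Omega$, which do not feed back into it. The secular terms of
Ref.~\cite{LP} arise when a solution with $\bm V+\bm A=0$ at $\tau=0$ is
expanded to first order in $\tau$. From now on $\m=1$, and the physical
fields are obtained by taking real parts.

For a function $\varphi(x,\theta)$ we define the axial field
\begin{equation}
\bm Z[\varphi]:=\frac1x\Bigl(\frac{\varphi}{\sin\theta}\,\bm e_\theta
+i\,\partial_\theta\varphi\,\bm e_\phi\Bigr)e^{i\phi}.
\label{axial}
\end{equation}
We denote the axial $\ell=2$ parts of $\bm V$ and $\bm A$ by
$\bm Z[V_2(x)\sin\theta\cos\theta]$ and
$\bm Z[A_2(x)\sin\theta\cos\theta]$. Equation (\ref{ampere}) implies
\begin{equation}
(e^{-g}A_2')'-6e^{-g}A_2/x^2=16\pi DV_2.
\label{quad}
\end{equation}
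The tidal potential is
$\bm A^{\rm tid}=\bm Z[A_0(x)\sin\theta\cos\theta]$, where $A_0$ is the
regular solution to Eq.~(\ref{quad}) with $V_2=0$. It grows as $x^3$ at
large distances, with a coefficient proportional to
$\B_{13}-i\B_{23}$, which we assume to be nonzero. The problem is
linear, so we may normalize $A_0$ by $A_0/x^3\to1$ at the center. The
complete potential is
\begin{equation}
\bm A=\bm A^{\rm tid}-\sG\bm j,
\end{equation}
where $\sG\bm j$ is the decaying, divergence-free solution to
$\nabla\times(e^{-g}\nabla\times\sG\bm j)=16\pi\bm j$. This is a
coercive elliptic problem. The operator $\sG$ is symmetric for real
$g$, depends holomorphically on $g$, and maps square-integrable
currents into $H^1_{\rm loc}$. It is therefore compact when the result
is restricted to the body.

\subsection{Evolution and energy}

Let $\HH$ be the Hilbert space of currents proportional to $e^{i\phi}$
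that vanish outside the body and are divergence-free as distributions
in all of space. Its inner product is
$\langle u,j\rangle:=\int D_0^{-1}\bar{\bm u}\cdot\bm j\,d^3x$. We
introduce the Hermitian matrix $\sQ:=1-i\bm\varpi\times$, whose
eigenvalues are $1$ and $1\pm|\bm\varpi|$. We define bounded
self-adjoint operators $\sK$ and $\sL$ and a vector $f$ by
\begin{equation}
\langle u,\sK j\rangle:=\int\bar{\bm u}\cdot
\Bigl(\frac{\bm j}{D}-\sG\bm j\Bigr)d^3x,\qquad
\langle u,\sL j\rangle:=\int\bar{\bm u}\cdot
\Bigl(\frac{\sQ\bm j}{D}-\sG\bm j\Bigr)d^3x,\qquad
\langle u,f\rangle:=-\int\bar{\bm u}\cdot\bm A^{\rm tid}\,d^3x.
\label{operators}
\end{equation}
All three depend holomorphically on $\eta$. Gradients drop out when
Eq.~(\ref{euler}) is integrated against $u\in\HH$, and the system
becomes
\begin{equation}
\sK\frac{dj}{d\tau}=-i(\sL j-f).
\label{evolution}
\end{equation}
The energy $E:=\frac12\langle j,\sK j\rangle$ satisfies
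\begin{equation}
\frac{dE}{d\tau}=\text{Im}\,\langle f,j\rangle.
\label{power}
\end{equation}
Outside the body $A_2$ is the sum of $A_0$ and a decaying
solution. Forming the Wronskian of $A_2$ and $A_0$ with
Eq.~(\ref{quad}) shows that the coefficient of the decaying solution is
a nonzero multiple of
$\int DV_2A_0\,dx\propto\langle f,j\rangle$. Thus
$\langle f,j\rangle$ measures the induced current quadrupole moment.

The positivity of $E$ follows from a maximal-slicing argument of the
kind used in Ref.~\cite{PSW}. Take $\bm A=-\sG\bm j$, and add to it the
gradient that makes $\beta_a:=e^{2\psi}A_a$ divergence-free with
respect to the physical spatial metric, whose derivative operator we
denote ${\cal D}_a$. This is a change of time coordinate. The extrinsic
curvature ${\cal K}_{ab}=e^{-\psi}{\cal D}_{(a}\beta_{b)}$ is then
tracefree, and the second of Eqs.~(\ref{ampere}) takes the form of the
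momentum constraint,
${\cal D}^b{\cal K}_{ab}=8\pi(\mu+p)e^\psi(V_a+A_a)$. Contraction with
$\bar\beta^a$ and integration by parts give
\begin{equation}
2E=\int D\,|\bm V+\bm A|^2\,d^3x
+\frac1{8\pi}\int e^{\psi+3\sigma}\,
\bar{\cal K}^{ab}{\cal K}_{ab}\,d^3x.
\end{equation}
If $E=0$, then $\beta^a$ is a decaying Killing vector, so that
$\bm A=0$ and $\bm V=0$. Because $\sG$ is compact, it follows that $E$
is comparable to $\|j\|^2$. Equation (\ref{evolution}) therefore has a
unique solution for each initial state in $\HH$, and this solution is
an entire function of $\tau$.

We shall also need the decomposition of a current into multipoles
$j_\ell$, and the norms
\begin{equation}
\|j\|_\alpha^2:=\sum_\ell e^{2\alpha\ell}\|j_\ell\|^2.
\end{equation}
The vector $f$ has $\ell=2$. The operator $\sG$ and the radial weights
preserve $\ell$, and $\bm\varpi$ is a dipole field. Hence $\sL$ couples
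$\ell$ to $\ell$ and $\ell\pm1$ only.

\subsection{Statement of the result}
\label{subsec:statement}

Let $\bar E(\tau):=\tau^{-1}\int_0^\tau E\,d\tau'$. We shall prove the
following.

(A) {\it The bodies in $\mathfrak S$ with $I<R^3/4$ contain a residual
subset with these properties. The stationary equation $\sL j=f$ has no
solution in $\HH$. For every initial state in $\HH$,
\begin{equation}
\lim_{\tau\to\infty}\bar E(\tau)=\infty,\qquad
\limsup_{\tau\to\infty}\tau^{-\beta}\bar E(\tau)=\infty
\quad\text{for every $\beta<1$},
\label{main}
\end{equation}
and the induced moment $\langle f,j\rangle$ is not constant on any
interval of time.}

(B) {\it The bodies in $\mathfrak S$ with $I>R^3/4$ contain an open
dense subset on which $\sL j=f$ has a solution in $\HH$, and every
solution to Eq.~(\ref{evolution}) has bounded energy.}

Statement (A) can be reduced to a time-independent problem. Below, $C$
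and $\kappa$ denote large and small positive constants that may change
from line to line. Fix $0\leq\nu<1/2$, and call a body {\it tame} if
there is an integer $n$ such that, for each $\tau\geq1$, some $u\in\HH$
satisfies
\begin{equation}
\|u\|\leq n\tau^\nu,\qquad \|\sL u-f\|\leq n\tau^{\nu-1}.
\label{tame}
\end{equation}
A body with a stationary solution is tame. For any solution to
Eq.~(\ref{evolution}), the average
$u=6\tau^{-3}\int_0^\tau\tau'(\tau-\tau')j(\tau')\,d\tau'$ satisfies
\begin{equation}
\|u\|\leq C\bar E^{1/2},\qquad
\|\sL u-f\|\leq C\bar E^{1/2}/\tau,
\end{equation}
as an integration by parts shows. The body is therefore tame if
$\bar E=O(\tau^{2\nu})$. If $\bar E$ is bounded along a sequence
$\tau\to\infty$, a weak limit of these averages is a stationary
solution. Finally, suppose that $\langle f,j\rangle$ is constant on an
interval. By analyticity it is constant at all times, and
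Eq.~(\ref{power}) makes $E$ a linear function on the whole real
line. Being nonnegative, $E$ is then constant, which contradicts
Eq.~(\ref{main}).

Letting $\nu$ run through a sequence that tends to $1/2$, we see that
(A) follows if {\it for each $\nu<1/2$, the tame bodies with
$I<R^3/4$ form a meager set}, that is, the complement of a residual
set. Because $\mathfrak S$ is separable, it is enough to show that
every nonempty open set of such bodies contains a nonempty open subset
in which the tame bodies are meager.

\section{Detuning by frame dragging}
\label{sec:detune}

\subsection{A deformation that lowers the vorticity}

In this section and the next, $\delta$ denotes the derivative with
respect to $\lambda$ along a line of bodies $\eta+\lambda\eta_1$, taken
at fixed $x$ and $\theta$. We first show that {\it for every body with
$I<R^3/4$ there is a smooth $\eta_1$ such that}
\begin{equation}
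\delta\bm\varpi=-\gamma(x)\,\bm\varpi+\bm e,\qquad
\min\gamma>\max|\bm e|,
\label{lower}
\end{equation}
{\it with $\gamma$ continuous on $[0,1]$}.

The idea is to add mass near the surface while keeping $\dot g$
fixed elsewhere. Let $\Theta(y)$ be a smooth cutoff, with values in
$[0,1]$, that equals one near the surface and vanishes for
$y<1-d$. We take $\delta k=1$ and prescribe
\begin{equation}
\delta\sigma(1)=\frac2{\Phi(1)},\qquad
\delta\dot\sigma=\Theta\,\frac{d}{dy}\frac{2}{x\Phi}
+\frac34(1-\Theta)\,\delta\dot b.
\end{equation}
Since $\delta\dot g=4\delta\dot\sigma-3\delta\dot b$, the variation of
Eq.~(\ref{isotropy}),
\begin{equation}
\delta\ddot b=(2\dot b-\dot\psi)\,\delta\dot b+\dot\psi\,\delta\dot g,
\qquad \delta\dot b(1)=\frac{2k}{(1-k^2)^2},
\label{varb}
\end{equation}
becomes a linear equation for $\delta\dot b$, with coefficients that
are bounded uniformly in $d$. Near the surface $\delta\Phi=1/x$, so that
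$\delta\mu^*=-\nabla^2\delta\Phi/2\pi$ vanishes there, and
$\eta_1:=\delta\mu^*/\mu^*$ is smooth.

By construction $\delta\dot g$ is bounded, and it vanishes outside the
layer $1-d<y<1$. Below the layer, the second of Eqs.~(\ref{twist})
shows that $F$ is merely rescaled. As $d\to0$, therefore,
$\delta\ln F$ and $\delta\ln F'$ tend uniformly to the same constant,
and
\begin{equation}
\delta\ln\omega\to-\gamma,\qquad \delta\ln\zeta\to-\gamma,\qquad
\gamma=\delta b+\text{constant}.
\end{equation}
In this limit Eq.~(\ref{varb}) can be integrated. The constant in
$\gamma$ is obtained by varying Eq.~(\ref{surface}), with
$\delta\ln N=-2/(1-k^2)$. We find
\begin{equation}
\dot\gamma=\frac{2k}{(1-k^2)^2}\,\frac{e^{2\sigma+\psi}}{R^2N},\qquad
\gamma(1)=\frac2{1-k^2}\Bigl(1+\frac{\omega_R}{3N^2}\Bigr).
\end{equation}
Let $m(r)$ be the mass function. The ratio $e^\psi(1-2m/r)^{-1/2}$
increases outward, because $\mu+p>0$, and it equals one at the
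surface. Hence
\begin{equation}
\int_0^1e^{2\sigma+\psi}\,dy
=2\int_0^R\frac{e^\psi\,r\,dr}{\sqrt{1-2m/r}}\leq R^2.
\end{equation}
With $k/[(1-k^2)N]=M/(2RN^2)$, this gives
\begin{equation}
\gamma\geq\frac2{(1-k^2)N^2}
\Bigl(1-\frac{5M}{2R}+\frac{\omega_R}3\Bigr).
\end{equation}
The expression within brackets exceeds $1-10/9+1/6=1/18$, because
$M/R<4/9$ and $\omega_R>1/2$. Equation (\ref{lower}) therefore holds
when $d$ is small. It continues to hold, with the same $\eta_1$ and
$\gamma$, on a neighborhood $\UU_0$ of the body.

\subsection{Positivity of the frequency shift}

Equations (\ref{operators}) and (\ref{lower}) give
\begin{equation}
\langle u,\delta\sL\,u\rangle=\int\Bigl[
\frac{\bar{\bm u}\cdot(\gamma\bm u-i\bm e\times\bm u)}D
-\varphi\,\frac{\bar{\bm u}\cdot\sQ\bm u}D
-\bar{\bm u}\cdot\delta\sG\,\bm u\Bigr]d^3x,
\label{dL}
\end{equation}
where $\varphi:=\gamma+\delta\ln D$ is a continuous radial
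function. We claim that
\begin{equation}
u_n\rightharpoonup0\ \text{ and }\ \sL u_n\to0
\qquad\Longrightarrow\qquad
\langle u_n,\delta\sL\,u_n\rangle\geq\kappa\|u_n\|^2-o(1),
\label{mourre}
\end{equation}
where $\rightharpoonup$ indicates weak convergence.

The first term in Eq.~(\ref{dL}) is at least $\kappa\|u_n\|^2$, and the
third tends to zero by compactness. For the second term it suffices,
by uniform approximation, to take $\varphi$ smooth and constant near
$x=0$ and $x=1$. Solve $\nabla^2h_n=\bm u_n\cdot\nabla\varphi$, with a
Neumann condition, in a ball of radius smaller than one that contains
the support of $\nabla\varphi$, and extend $\nabla h_n$ by zero. The
source has zero mean and tends weakly to zero, so that
$\nabla h_n\to0$ in norm. The fields
$\bm w_n:=\varphi\bm u_n-\nabla h_n$ form a bounded sequence in $\HH$,
and the second term equals
$-\langle w_n,\sL u_n\rangle+o(1)\to0$. This proves
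Eq.~(\ref{mourre}).

The kernel of $\sL$ requires some care, because $\delta\sL$ need not be
positive on it. Call a closed subspace $\HH_1$ of finite codimension
{\it definite} if $\langle u,\delta\sL\,u\rangle>0$ for all nonzero
$u\in\HH_1\cap\ker\sL$. Such subspaces exist, for otherwise we could
build an orthonormal sequence in $\ker\sL$ that violates
Eq.~(\ref{mourre}). Moreover, $\HH_1$ is definite if and only if
\begin{equation}
\langle u,\delta\sL\,u\rangle+C\|\sL u\|^2\geq\kappa\|u\|^2,
\qquad u\in\HH_1,
\label{definite}
\end{equation}
for some $C$ and $\kappa$. Indeed, if Eq.~(\ref{definite}) fails for
all constants, there are unit vectors $u_n\in\HH_1$ with
$\sL u_n\to0$ and
$\limsup\langle u_n,\delta\sL\,u_n\rangle\leq0$. A subsequence has a
weak limit $u\in\HH_1\cap\ker\sL$. Applying Eq.~(\ref{mourre}) to
$u_n-u$ gives
$\langle u,\delta\sL\,u\rangle+\kappa(1-\|u\|^2)\leq0$, which is
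impossible when $\HH_1$ is definite. The converse is immediate.

Among all bodies in $\UU_0$ and all their definite subspaces, choose a
pair $(\eta_*,\HH_1)$ of smallest codimension. Equation
(\ref{definite}) is stable under small changes of the body and of the
subspace. We may therefore assume that $\HH_1^\perp$ contains only
multipoles $\ell\leq\ell_0$, and that $\HH_1$ is definite on a
neighborhood $\UU\subset\UU_0$ of $\eta_*$. For every body in $\UU$,
\begin{equation}
\HH=\HH_1+\ker\sL.
\label{span}
\end{equation}
Otherwise we could adjoin to $\HH_1$ a vector outside this sum. Its
intersection with $\ker\sL$ would not change, and we would obtain a
definite subspace of smaller codimension.

\subsection{Complex deformations}
\label{subsec:complex}

Let $\sP$ be the orthogonal projection onto $\HH_1$. For $\eta\in\UU$
and small complex $\lambda=\lambda_1+i\lambda_2$, we define an operator
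on $\HH_1$ by
\begin{equation}
\sM(\lambda):=\sP\,\sL(\eta+\lambda\eta_1)\,\sP.
\end{equation}
It is holomorphic, and $\sM(\lambda)^\dagger=\sM(\bar\lambda)$. Let
$\sM_*$ be its value at $\eta=\eta_*$ and $\lambda=0$. By
Eq.~(\ref{span}), the finite-dimensional space $\HH_1^\perp$ meets the
closed space $(\ker\sL)^\perp$ only at zero, so that
$\|\sL u\|\leq C\|\sP\sL u\|$ at $\eta_*$. Equation (\ref{definite})
then gives $\delta\sM+C\sM_*^2\geq\kappa$ there. This operator is the
derivative at $\lambda=0$ of
\begin{equation}
\tilde\sM(\lambda):=\sZ(\lambda)\sM(\lambda)\sZ(\lambda),\qquad
\sZ(\lambda):=1+\tfrac12C\lambda\,\sM_*.
\end{equation}
We shrink $\UU$ and choose $s>0$ so that $\sZ$ is invertible and the
Hermitian part of $d\tilde\sM/d\lambda$ remains uniformly positive for
$\eta\in\UU$ and $|\lambda|\leq2s$. Integration from $\bar\lambda$ to
$\lambda$ yields
\begin{equation}
\lambda_2\,\text{Im}\,\langle u,\tilde\sM(\lambda)u\rangle
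\geq\kappa\lambda_2^2\|u\|^2.
\label{dissipative}
\end{equation}
This has three consequences for $\lambda_2\neq0$, which hold uniformly
on $\UU$:
\begin{subequations}
\label{estimates}
\begin{align}
\|\sM(\lambda)^{-1}\|&\leq C/|\lambda_2|, \label{E1}\\
\int_{-s/2}^{s/2}\|\sM(\lambda)^{-1}h\|^2\,d\lambda_1
&\leq C\|h\|^2/|\lambda_2|,\qquad |\lambda_2|\leq s, \label{E2}\\
\|\sM(\lambda)^{-1}h\|_\alpha&\leq C\|h\|_\alpha/|\lambda_2|,\qquad
0\leq\alpha\leq\kappa|\lambda_2|. \label{E3}
\end{align}
\end{subequations}

The first is immediate. For the second, take $\lambda_2>0$ and set
$\varphi(\lambda):=\langle h,\tilde\sM(\lambda)^{-1}h\rangle$. Equation
(\ref{dissipative}) gives
$\kappa\lambda_2\|\tilde\sM^{-1}h\|^2\leq-\text{Im}\,\varphi$. In the
integral $\int_{-s}^s(s^2-z^2)\varphi(z+i\lambda_2)\,dz$ we move the
contour to the upper semicircle. There
$|s^2-z^2|=2s\,\text{Im}\,z$ and
$|\varphi|\leq C\|h\|^2/\text{Im}\,z$, so the integral is bounded by
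$C\|h\|^2$. This proves Eq.~(\ref{E2}) for $\tilde\sM$. The result for
$\sM^{-1}=\sZ\tilde\sM^{-1}\sZ$ follows by applying it to $h$ and
$\sM_*h$. The case $\lambda_2<0$ is the same.

For the third, let $\sW$ multiply the multipole $\ell$ by one if
$\ell\leq\ell_0$, and by $\exp\{\alpha[\min(\ell,\ell_1)-\ell_0]\}$
otherwise, with $\ell_1>\ell_0$. This operator commutes with
$\sP$. Because $\sL$ couples only neighboring multipoles,
$\|\sW\sM\sW^{-1}-\sM\|\leq C\alpha$, uniformly in $\ell_1$. Equation
(\ref{E1}) and a Neumann series give
$\|\sW\sM^{-1}\sW^{-1}\|\leq C/|\lambda_2|$, and we let
$\ell_1\to\infty$.

\section{Consequences of slow growth}
\label{sec:slow}

\subsection{Analytic continuation}

Let ${\cal F}_n$ be the set of bodies in $\UU$ for which
Eq.~(\ref{tame}) can be satisfied with $u\in\HH_1$ for every
$\tau\geq1$. This set is closed in $\UU$, by the weak compactness of
bounded sets. Equation (\ref{span}) allows us to move any $u$ into
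$\HH_1$ by subtracting an element of $\ker\sL$, at the cost of a
constant factor in its norm. Every tame body in $\UU$ thus belongs to
some ${\cal F}_n$, and it remains to prove that {\it no ${\cal F}_n$
has an interior point}.

Suppose the contrary. After reducing $s$, there is an open set $\UU'$
such that $\eta+\lambda_1\eta_1\in{\cal F}_n$ whenever $\eta\in\UU'$
and $|\lambda_1|\leq2s$. For $\lambda_2\neq0$ we define
\begin{equation}
j(\lambda):=\sM(\lambda)^{-1}\sP f(\lambda).
\end{equation}
Let $u$ satisfy Eq.~(\ref{tame}) for the body $\eta+\lambda_1\eta_1$,
with $\tau=1/|\lambda_2|$. Then
$j(\lambda)-u=\sM(\lambda)^{-1}\sP[f(\lambda)-\sL(\lambda)u]$, and
Eq.~(\ref{E1}) gives
\begin{equation}
\|j(\lambda)\|\leq C|\lambda_2|^{-\nu}.
\label{mild}
\end{equation}
The jump across the real axis is
\begin{equation}
j(\lambda)-j(\bar\lambda)=\sM(\lambda)^{-1}\Bigl\{
\sP\bigl[f(\lambda)-f(\bar\lambda)\bigr]
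-\bigl[\sM(\lambda)-\sM(\bar\lambda)\bigr]j(\bar\lambda)\Bigr\},
\end{equation}
and the vector within braces is $O(|\lambda_2|^{1-\nu})$. For any
$h\in\HH_1$, the Cauchy-Schwarz inequality and Eq.~(\ref{E2}) give
\begin{equation}
\int_{-s/2}^{s/2}\bigl|\langle h,j(\lambda)-j(\bar\lambda)\rangle\bigr|
\,d\lambda_1\leq C\|h\|\,|\lambda_2|^{1/2-\nu},
\end{equation}
which tends to zero with $\lambda_2$ because $\nu<1/2$. We apply
Cauchy's formula to the upper and lower halves of the disk
$|\lambda|<s/2$ and add the results. The contributions from the real
axis cancel, and the integral over the circle converges by
Eq.~(\ref{mild}). We conclude that {\it $j(\lambda)$ extends
holomorphically to the whole disk}.

For real $\lambda$ the vector $\sL j-f$ is orthogonal to $\HH_1$, by
continuity. It is also orthogonal to $\ker\sL$, because
Eq.~(\ref{tame}) places $f$ in the closure of the range of $\sL$. By
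Eq.~(\ref{span}) it vanishes. Each body in $\UU'$ therefore has a
stationary solution, $j_\eta:=j(0)$.

\subsection{Regularity}

Suppose that $u(\lambda)$ and $h(\lambda)$ are holomorphic on a closed
disk $|\lambda|\leq s'<s/2$, with $\sM u=h$. Let $\Gamma$ be the
supremum of $\|h\|_{\kappa s'}$ on the boundary circle. There
Eq.~(\ref{E3}) gives
\begin{equation}
\ln\|u_\ell\|\leq\ln(C\Gamma)-\ln|\lambda_2|-\kappa|\lambda_2|\,\ell.
\end{equation}
The left side is subharmonic, and $\ln|\lambda_2|$ is integrable on the
circle. For $|\lambda|\leq s'/2$ the Poisson kernel is bounded above
and below, so that
$\ln\|u_\ell\|\leq\ln\Gamma+C-\kappa'\ell$ for some $\kappa'>0$. Hence
\begin{equation}
\sup_{|\lambda|\leq s'/2}\|u\|_\alpha
\leq C\sup_{|\lambda|=s'}\|h\|_{\kappa s'}
\label{maximum}
\end{equation}
for some $\alpha>0$ that depends on $s'$, but not on the body.

We first take $h=\sP f$, and learn that $\|j(\lambda)\|_\alpha$ is
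uniformly bounded near $\lambda=0$. We next compare two bodies in
$\UU'$, and denote their differences by $\Delta$. We have
\begin{equation}
(\sM+\Delta\sM)\,\Delta j=\sP\bigl[\Delta f-\Delta\sL\,j(\lambda)\bigr],
\label{difference}
\end{equation}
and we apply Eq.~(\ref{maximum}) on a smaller disk, for which
$\kappa s'$ is less than the exponent just obtained. The right side of
Eq.~(\ref{difference}) is $O(\|\Delta\eta\|_\infty)$ in the required
norm. For a thin deformation, Sec.~\ref{subsec:family} shows that
$\Delta f=O(\epsilon d)$. It also shows that $\Delta\sL$ is the sum of
an operator of norm $O(\epsilon d)$ and a multiplication of size
$O(\epsilon)$ supported in the shell $|x-x_0|<d$. Both terms couple only
neighboring multipoles. The norm of the restriction of $j(\lambda)$ to
this shell tends to zero with $d$, uniformly on the compact circle of
values of $\lambda$. The right side of Eq.~(\ref{difference}) is
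therefore $o(\epsilon)$.

We call a family $j_\eta$ on an open set of bodies {\it regular} if,
for some $\alpha>0$, it is continuous in the norm $\|\cdot\|_\alpha$,
and if
\begin{equation}
\|\Delta j\|_\alpha=o(\epsilon)
\label{regular}
\end{equation}
for every thin deformation. We have shown that {\it an interior point
of ${\cal F}_n$ gives rise to a regular family of stationary
solutions}.

\section{Field equations}
\label{sec:FE}

\subsection{Radial evolution and a splitting rule}
\label{subsec:split}

In this section we consider a regular family of solutions to
$\sL j=f$. Everything except the last paragraph of
Sec.~\ref{subsec:horizontal} applies also to $\sL j=0$, with
$\bm A=-\sG\bm j$. Testing the equation against curls gives
$\nabla\times\bm\Pi=-\bm B$, where $\bm\Pi:=\sQ\bm V$. We suppress the
factor $e^{i\phi}$ and write the orthonormal components as
\begin{equation}
\bm V=(V_r,\,V_\theta,\,iU),\qquad
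\bm\Pi=(\Pi_r,\,S/x,\,iT/x),\qquad X:=x^2DV_r.
\end{equation}
The definition of $\sQ$ reads
\begin{equation}
\Pi_r=V_r-cU,\qquad S=x(V_\theta-aU),\qquad T=x(U-aV_\theta-cV_r),
\label{algebraic}
\end{equation}
and the stationary equations are
\begin{subequations}
\label{radial}
\begin{align}
\partial_xX&=-\frac{xD}{\sin\theta}
\bigl[\partial_\theta(\sin\theta\,V_\theta)-U\bigr], \label{radX}\\
\partial_xS&=\partial_\theta\Pi_r-xB_\phi, \label{radS}\\
\partial_xT&=\Pi_r/\sin\theta-ixB_\theta, \label{radT}\\
\partial_\theta(\sin\theta\,T)-S&=ix^2\sin\theta\,B_r. \label{radcurl}
\end{align}
\end{subequations}
Equation (\ref{ampere}) and $\nabla\cdot\bm B=0$ similarly express
$\partial_x\bm B$ in terms of $\bm j$, $\bm B$, and angular derivatives
of $\bm B$.

On any closed shell within $0<x<1$, the norm $\|j\|_\alpha$ controls
all angular derivatives of $\bm j$, $\bm V$, $\bm\Pi$, and $\bm B$ in
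$L^2$. The radial equations then control one radial derivative of
\begin{equation}
X,\quad S,\quad T,\quad \bm B
\label{fieldstate}
\end{equation}
and of their angular derivatives. By the Sobolev inequality in $x$,
these quantities are continuous functions of position and of the
body. The multipoles of $X$ decay exponentially, so that {\it $X$ is
analytic in $\theta$ at each radius}.

Under a thin deformation $\bm j$ and $\bm B$ change by $o(\epsilon)$ in
these $L^2$ norms. So do $\bm V$ and $\bm\Pi$, because the change of
order $\epsilon$ in $D$ is confined to a shell of vanishing width. The
radial equations now show that the quantities in
Eq.~(\ref{fieldstate}), and each of their angular derivatives, change
by $o(\epsilon)$ {\it uniformly}.

Where $\omega>1/2$, the {\it critical cone} is defined by $a=1$, or
\begin{equation}
\cos\theta_c(x)=\frac1{2\omega(x)}.
\end{equation}
By a {\it state function} we mean a smooth function of $x$ and the
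quantities in Eq.~(\ref{bgstate}). Where the cone exists, it may also
depend on finitely many angular derivatives of the quantities in
Eq.~(\ref{fieldstate}), evaluated at $\theta_c$. Our main tool is the
following splitting rule.

{\it If $P_0$ and $P_1$ are state functions, and $P_0+DP_1=0$ on an
open set of pairs $(\eta,x)$, then $P_0=P_1=0$ on this set.} To see
this, perform a thin deformation centered at $x$. The state functions
change by $o(\epsilon)$, while $D$ changes by
$\epsilon D_1+o(\epsilon)$. Hence $P_1=0$, and then $P_0=0$.

The rule has a useful consequence. {\it If $P_0$ and $P_1$ are smooth
functions of $(x,\omega,\zeta)$ and $P_1\neq0$, then $P_0+\omega'P_1$
is nonzero on a dense set of pairs $(\eta,x)$.} Suppose that it
vanishes on an open set, and differentiate with respect to $x$. By
Eq.~(\ref{twist}) $\zeta'$ is a state function, and by
Eq.~(\ref{hartle}) the coefficient of $D$ in the result is
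$16\pi e^g\omega P_1\neq0$. This contradicts the splitting rule.

\subsection{Field equations: the critical cone}

We now show that {\it $X=0$ at every radius where $\omega>1/2$}.
Equations (\ref{algebraic}) give
\begin{equation}
(1-a^2)U=\frac{cX}{x^2D}+\frac{T+aS}x,\qquad
(1-a^2)V_\theta=\frac{acX}{x^2D}+\frac{S+aT}x.
\label{solve}
\end{equation}
For almost every $x$ the velocity is smooth in $\theta$, so that
$cX/x+D(S+T)=0$ on the cone. By continuity this holds for every $x$
with $\omega>1/2$, and the splitting rule gives
\begin{equation}
X=0,\qquad S+T=0\qquad\text{at $\theta=\theta_c$}.
\label{level1}
\end{equation}
Since $1-a^2$ has a simple zero at $\theta_c$, the functions
\begin{equation}
Y:=\frac X{1-a^2},\qquad Y_1:=\frac{T+aS}{1-a^2},\qquad
Y_2:=\frac{S+aT}{1-a^2}
\end{equation}
are smooth in $\theta$ near the cone, and their angular derivatives on
it are state functions. We obtain
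\begin{subequations}
\begin{align}
\partial_xX&=-\frac{\partial_\theta(\sin\theta\,acY)-cY}{x\sin\theta}
-D\,\frac{\partial_\theta(\sin\theta\,Y_2)-Y_1}{\sin\theta},
\label{splitX}\\
\Pi_r&=\frac{(1-a^2-c^2)Y}{x^2D}-\frac{cY_1}x. \label{splitPi}
\end{align}
\end{subequations}
The right sides are continuous, so we may differentiate
Eqs.~(\ref{level1}) along the cone. On it we have
\begin{equation}
a=1,\qquad \partial_\theta a=-\tan\theta,\qquad
\partial_\theta c=c\cot\theta,\qquad
\theta_c'=\frac{\omega'}\omega\cot\theta,\qquad
\partial_\theta X=2Y\tan\theta.
\end{equation}

The first of Eqs.~(\ref{level1}) gives
$\partial_xX+\theta_c'\partial_\theta X=0$. We insert
Eq.~(\ref{splitX}), and the splitting rule requires the terms without
$D$ to vanish by themselves:
\begin{equation}
\partial_\theta Y=\Bigl(\tan\theta-2\cot\theta+\frac1{\sin\theta}
+\frac{2x\omega'}{\omega c}\Bigr)Y\qquad\text{at $\theta=\theta_c$}.
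\label{level2a}
\end{equation}
We differentiate the second of Eqs.~(\ref{level1}) with the help of
Eqs.~(\ref{radS}), (\ref{radT}), and (\ref{splitPi}). The coefficient
of $1/D$ must vanish, so that
$(\partial_\theta+1/\sin\theta)[(1-a^2-c^2)Y]=0$, or
\begin{equation}
\partial_\theta Y=\Bigl(\frac{2\tan\theta}{c^2}-2\cot\theta
-\frac1{\sin\theta}\Bigr)Y\qquad\text{at $\theta=\theta_c$}.
\label{level2b}
\end{equation}
Subtraction gives
\begin{equation}
\Bigl(\tan\theta+\frac2{\sin\theta}-\frac{2\tan\theta}{c^2}
+\frac{2x\omega'}{\omega c}\Bigr)Y=0\qquad\text{at $\theta=\theta_c$}.
\end{equation}
The factor within brackets has the form $P_0+\omega'P_1$ considered
above, and it is nonzero on a dense set. By continuity, $Y=0$ on the
cone for the whole family. Thus $X$ vanishes there to second order.

The higher orders follow by induction. Suppose that
$\partial_\theta^iX=0$ on the cone for $i<q$, where $q\geq2$, so that
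$Y=y_q(\theta-\theta_c)^{q-1}+\cdots$. We differentiate
$\partial_\theta^{q-2}X=0$ along the cone. The term proportional to
$\theta_c'$ vanishes by hypothesis, and we are left with
$\partial_\theta^{q-2}\partial_xX=0$. By Eq.~(\ref{splitX}), the part
of this expression without $D$ is $-(q-1)!\,c\,y_q/x$. The splitting
rule gives $y_q=0$, and hence $\partial_\theta^qX=0$ on the cone.

The function $X$ vanishes to infinite order at $\theta_c$. Because it
is analytic in $\theta$, it vanishes at all angles.

\subsection{Field equations: horizontal flows}
\label{subsec:horizontal}

We next show that {\it if $X=0$ at all angles on an open set of pairs
$(\eta,x)$, then $V_2=A_2=0$ on this set}. The argument is related to
the proof in Ref.~\cite{LAF} that barotropic stars have no purely axial
modes with $\ell\geq2$.

By Eq.~(\ref{radX}) the flow is axial, $\bm V=\bm Z[\varphi]$, and
Eqs.~(\ref{algebraic}) become
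\begin{equation}
S=\frac\varphi{\sin\theta}-a\,\partial_\theta\varphi,\qquad
T=\partial_\theta\varphi-\frac{a\varphi}{\sin\theta},\qquad
\Pi_r=-\frac{c}{x}\,\partial_\theta\varphi.
\end{equation}
The left side of Eq.~(\ref{radcurl}) is then
$\sin\theta\,(\nabla_S^2+2\omega)\varphi$, with $\nabla_S^2$ the
Laplacian on the unit sphere for $\m=1$. The $\ell=2$ part of the
equation gives
\begin{equation}
A_2=-(1-\omega/3)V_2.
\label{kojima}
\end{equation}

Next we multiply Eq.~(\ref{radS}) by $\cos\theta$, add
Eq.~(\ref{radT}), and integrate against $\sin\theta\,d\theta$. The
radial component of Eq.~(\ref{ampere}) is
$\partial_\theta(\sin\theta\,B_\phi)-iB_\theta=0$ when $X=0$, and it
shows that the terms involving $\bm B$ integrate to zero. With
$J:=\int_0^\pi\varphi\sin^2\theta\cos\theta\,d\theta\propto V_2$,
integration by parts gives
\begin{equation}
\int_0^\pi(S\cos\theta+T)\sin\theta\,d\theta=-6\omega J,\qquad
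\int_0^\pi\Bigl(\cos\theta\,\partial_\theta\Pi_r
+\frac{\Pi_r}{\sin\theta}\Bigr)\sin\theta\,d\theta=\frac{6\zeta J}x.
\end{equation}
Therefore
\begin{equation}
x(\omega V_2)'=-\zeta V_2.
\label{dipole}
\end{equation}

Equations (\ref{quad}), (\ref{kojima}), and (\ref{dipole})
overdetermine $A_2$. In terms of $z:=\zeta/\omega$,
$w:=x\omega'/\omega$, and $\varrho:=3/(3-\omega)$, the last two give
$xA_2'=-(z+\varrho w)A_2$. Equations (\ref{hartle})--(\ref{twist})
give
\begin{subequations}
\begin{align}
xz'&=2-z(1+xb'+w), &
xw'&=16\pi x^2e^gD-w(1+z+xb'),\\
x\varrho'&=\varrho(\varrho-1)w, &
xg'&=z-2-xb'-w.
\end{align}
\end{subequations}
With these we find
\begin{equation}
x^2A_2''-x^2g'A_2'-6A_2+16\pi x^2e^gD\varrho A_2
=2\bigl(z^2-4+2\varrho zw\bigr)A_2.
\end{equation}
The left side vanishes by Eqs.~(\ref{quad}) and (\ref{kojima}), so that
\begin{equation}
\Bigl(\zeta^2-4\omega^2+\frac{6x\zeta}{3-\omega}\,\omega'\Bigr)A_2=0.
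\end{equation}
Because $\zeta>0$, the factor within brackets is again nonzero on a
dense set. By continuity $A_2=0$, and then $V_2=0$.

We can now finish the proof of (A). When $I<R^3/4$, the region
$\omega>1/2$ includes a shell that extends to the surface. A regular
family of stationary solutions has $X=0$ in this shell, and hence
$A_2=0$ there. But $A_2$ is continuously differentiable, and it
satisfies the homogeneous form of Eq.~(\ref{quad}) outside the body. It
must then vanish outside as well, in contradiction with its growth as
$x^3$ in the tidal field. No such family exists. The closed sets
${\cal F}_n$ of Sec.~\ref{sec:slow} have no interior points, the tame
bodies are meager, and (A) is proved.

\section{Bodies beyond the threshold}
\label{sec:compact}

When $I>R^3/4$, Eq.~(\ref{band}) gives $|\bm\varpi|<1$, and $\sQ$ is
uniformly positive. The operator $\sL$ is then the sum of a strictly
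positive operator and a compact one, so its range is closed and its
kernel has finite dimension. This dimension is upper semicontinuous,
and hence locally constant on an open dense set of bodies. On this set
the orthogonal projection $\sP_0$ onto the kernel depends smoothly on
$\eta$. We show that
\begin{equation}
j_0:=\sP_0f
\end{equation}
vanishes there. It follows that $\sL j=f$ has a solution. Any other
solution to Eq.~(\ref{evolution}) differs from it by a free solution,
whose energy is constant, and this proves (B).

The family $j_0$ is locally regular. Indeed, for a sufficiently large
$\ell_0$ we have
$\|u\|\leq C\|\sL u\|+C\sum_{\ell\leq\ell_0}\|u_\ell\|$. Conjugation
with the weights $\sW$ of Sec.~\ref{subsec:complex} gives, for small
$\alpha$,
\begin{equation}
\|u\|_\alpha\leq C\|\sL u\|_\alpha+C\|u\|.
\label{elliptic}
\end{equation}
In particular $\|j_0\|_\alpha$ is finite. For two neighboring bodies we
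have $(\sL+\Delta\sL)\Delta j_0=-\Delta\sL\,j_0$, and the constancy of
the dimension gives $\|\Delta\sP_0\|\leq C\|\Delta\sL\,\sP_0\|$. Since
$\sP_0$ has finite rank, the last quantity is $o(\epsilon)$ for a thin
deformation. Equation (\ref{elliptic}) now yields continuity and
Eq.~(\ref{regular}). The results of Sec.~\ref{subsec:split} therefore
apply to $j_0$. Because $|a|<1$, Eq.~(\ref{solve}) shows that
$\bm V=\bm j_0/D$ is continuous for $0<x<1$.

Let $\delta$ now denote $d/d\epsilon$ along the thin deformation of
Eq.~(\ref{thin}). Differentiation of $\sL j_0=0$ gives
$\langle j_0,\delta\sL\,j_0\rangle=0$ for all small $\epsilon$, and a
second differentiation gives
\begin{equation}
\langle j_0,\delta^2\sL\,j_0\rangle
+2\,\text{Re}\,\langle j_0,\delta\sL\,\delta j_0\rangle=0.
\label{second}
\end{equation}
The functions in Eq.~(\ref{bgstate}) have first variations $O(d)$ and
second variations $O(d^2)$, and $\|\delta j_0\|\to0$ as $d\to0$. Up to
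terms $o(d)$, only the variation of $1/D$ within the shell contributes
to Eq.~(\ref{second}). With Eq.~(\ref{thinD}) and
$\delta\bm V=(\delta\bm j_0-\bm V\delta D)/D$, the equation becomes
\begin{equation}
\text{Re}\int\chi_dD_1\,\bar{\bm V}\cdot\delta\bm\Pi\,d^3x=o(d).
\label{secondb}
\end{equation}
We showed in Sec.~\ref{subsec:split} that $\delta X$, $\delta S$, and
$\delta T$ tend uniformly to zero with $d$. The angular components of
$\delta\bm\Pi$ therefore do not contribute, and Eqs.~(\ref{algebraic})
and (\ref{solve}) give
\begin{equation}
\delta\Pi_r=-\chi_d\,\frac{D_1}D\,\frac{1-a^2-c^2}{1-a^2}\,V_r+o(1).
\end{equation}
We divide Eq.~(\ref{secondb}) by $d$ and take the limit, to obtain
\begin{equation}
\int_0^\pi\frac{1-|\bm\varpi|^2}{1-a^2}\,|V_r|^2\sin\theta\,d\theta=0
\qquad\text{at $x=x_0$}.
\end{equation}
The weight is positive and $x_0$ is arbitrary, so $X=0$ throughout the
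body. Section \ref{subsec:horizontal} then gives $V_2=0$. Hence
$\|j_0\|^2=\langle f,j_0\rangle\propto\int DV_2A_0\,dx=0$, which
completes the proof of (B).

\begin{thebibliography}{99}

\bibitem{FH} \'E.~\'E. Flanagan and T. Hinderer, Phys. Rev. D {\bf 77},
021502 (2008).

\bibitem{LF} K.~H. Lockitch and J.~L. Friedman, Astrophys. J. {\bf 521},
764 (1999).

\bibitem{LAF} K.~H. Lockitch, N. Andersson, and J.~L. Friedman,
Phys. Rev. D {\bf 63}, 024019 (2000), arXiv:gr-qc/0008019.

\bibitem{FR} \'E.~\'E. Flanagan and \'E. Racine, Phys. Rev. D {\bf 75},
044001 (2007).

\bibitem{P1} E. Poisson, Phys. Rev. D {\bf 101}, 104028 (2020),
arXiv:2003.10427.

\bibitem{PB} E. Poisson and C. Buisson, Phys. Rev. D {\bf 102}, 104005
(2020), arXiv:2007.03050.

\bibitem{P2} E. Poisson, Phys. Rev. D {\bf 102}, 064059 (2020),
arXiv:2007.01678.

\bibitem{GSH} P.~K. Gupta, J. Steinhoff, and T. Hinderer,
Phys. Rev. Research {\bf 3}, 013147 (2021), arXiv:2011.03508.

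\bibitem{LP} P. Landry and E. Poisson, Phys. Rev. D {\bf 92}, 124041
(2015), arXiv:1510.09170.

\bibitem{PD} E. Poisson and J. Dou\c{c}ot, Phys. Rev. D {\bf 95}, 044023
(2017), arXiv:1612.04255.

\bibitem{L} P. Landry, Phys. Rev. D {\bf 95}, 124058 (2017),
arXiv:1703.08168.

\bibitem{Bu} H.~A. Buchdahl, Phys. Rev. {\bf 116}, 1027 (1959).

\bibitem{RGV} M. Rieutord, B. Georgeot, and L. Valdettaro, J. Fluid
Mech. {\bf 435}, 103 (2001).

\bibitem{GL} J. Goodman and C. Lackner, Astrophys. J. {\bf 696}, 2054
(2009), arXiv:0812.1028.

\bibitem{Og} G.~I. Ogilvie, Mon. Not. R. Astron. Soc. {\bf 429}, 613
(2013), arXiv:1211.0837.

\bibitem{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond, Commun. Pure
Appl. Math. {\bf 73}, 421 (2020), arXiv:1801.05582.

\bibitem{DZ} S. Dyatlov and M. Zworski, Pure Appl. Anal. {\bf 1}, 359
(2019), arXiv:1806.00809.

\bibitem{CL} Y. Colin de Verdi\`ere and Z. Li, arXiv:2306.13834.

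\bibitem{Mo} E. Mourre, Commun. Math. Phys. {\bf 78}, 391 (1981).

\bibitem{Ka} T. Kato, Math. Ann. {\bf 162}, 258 (1966).

\bibitem{CT} J.~M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34},
251 (1973).

\bibitem{Si} B. Simon, Ann. Math. {\bf 141}, 131 (1995).

\bibitem{Ha} J.~B. Hartle, Astrophys. J. {\bf 150}, 1005 (1967).

\bibitem{LL} L.~D. Landau and E.~M. Lifshitz, {\it The Classical Theory
of Fields}, 4th ed. (Pergamon, Oxford, 1975).

\bibitem{PSW} K. Prabhu, J.~S. Schiffrin, and R.~M. Wald, Class. Quantum
Grav. {\bf 33}, 185007 (2016).

\end{thebibliography}
\end{document}
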